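\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\mA}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\divg}{div}

\title[Gaussian comparison and the Harnack inequality for SPDEs]{A Gaussian comparison principle and the sharp probabilistic Harnack inequality for stochastic partial differential equations}
\author{Claude}
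\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
$$\partial_tu=Lu+f+g_i\dot w^i_t,$$
where $L$ is an arbitrary non-random diffusion generator and the noise may depend on the gradient of $u$, subject only to stochastic parabolicity with ratio $\theta<1$. We prove that the law of $u(t,x)$ is dominated, in the sense of convex order, by that of an explicit function of one Gaussian variable. The comparison is sharp and involves no dimension, ellipticity or smoothness. It implies that a non-negative solution is almost surely positive wherever the deterministic solution is. It also implies that whenever $L$ satisfies the parabolic Harnack inequality, so does the stochastic equation, with a Harnack ratio having moments of every order below $(1-\theta)/\theta$. This exponent cannot be increased.
\end{abstract}
\maketitle

\section{Introduction}

A non-negative solution of a uniformly parabolic equation becomes strictly positive at once, and Harnack's inequality says by how much. For stochastic partial differential equations (SPDEs), strict positivity goes back to Mueller~\cite{Mu} and to Tessitore and Zabczyk~\cite{TZ}. For divergence form equations with measurable coefficients and noise of order zero, Wang~\cite{W} proved strict positivity and a Harnack inequality in probability, building on Hsu, Wang and Wang~\cite{HWW}. Less is known when the noise acts on the gradient of the solution, because such noise scales like the leading operator. In that setting Dareiotis and Gerencs\'er~\cite{DG} obtained local boundedness, almost sure continuity at each fixed point, and a weak Harnack inequality with the tail $\PP\{\inf u<\delta\}\le C|\log\delta|^{-c}$. Agresti, Sauerbrey and Veraar~\cite{ASV} proved H\"older continuity, with a random exponent, for noise coefficients of class $C^{3+\delta}$. They list rough noise and a deterministic exponent as open problems. All four of these papers concern uniformly elliptic operators in divergence form. Our aim is to show that positivity and the Harnack inequality pass from the deterministic equation to the stochastic one for a reason independent of the operator, and to find the exact cost of the noise.

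We consider the equation
\begin{equation}\label{eq}
\partial_tu=Lu+f+g_i\dot w^i_t
\end{equation}
on $U=[0,T]\times B$, where $B$ is an open subset of a complete separable metric space $(\M,d)$. The $w^i$ are independent Brownian motions on a filtered probability space $(\Omega,\F_t,\PP)$ satisfying the usual conditions. The fields $f$ and $g=(g_i)\in\ell^2$ are progressively measurable and may depend in any way on $t$, $x$, $\omega$, the solution and its gradient. We make two assumptions.

(1) \emph{Diffusion operator:} $L=L_t$ is the non-random generator of a conservative strong Markov process $X$ on $\M$ with continuous paths.

(2) \emph{Stochastic parabolicity and linear growth:} for some $\theta\in(0,1)$ and $\Lambda\ge0$,
\begin{equation}\label{struct}
|g|^2\le\theta\left(2\Gamma+\Lambda^2u^2\right),\qquad |f|\le\Lambda|u|,
\end{equation}
where $\Gamma=\frac12L(u^2)-uLu$ is the energy density of $u$.

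For $L=\divg(\mA\nabla)$ and for $L=\mA^{jk}\partial_j\partial_k$ we have $\Gamma=\mA\nabla u\cdot\nabla u$. If $g_i=\sigma_i\cdot\nabla u$ and the coefficients are bounded, the usual condition $2\mA-\sum_i\sigma_i\otimes\sigma_i\ge\nu\,\mathrm{Id}$, $\nu>0$, gives \eqref{struct}. Noise of order zero, as in \cite{W}, satisfies \eqref{struct} with $\theta$ as small as we please. The notion of solution is given in {\sc Definition \ref{def}}. It includes classical solutions, and bounded weak solutions of divergence form equations with measurable coefficients.

We run $X$ backwards in time, and write $\mathbf P_z$ for the law of $(X_s)_{s\le t}$ started at $z=(t,x)\in\R\times\M$. Set
$$\mu^z_s(A)=\mathbf P_z\{X_s\in A,\ X_r\in B\text{ for all }r\in[s,t]\},\qquad \mu^z_s(\varphi)=\int\varphi\,d\mu^z_s .$$
Thus $z\mapsto\mu^z_s(\varphi)$ solves $\partial_th=Lh$ with datum $\varphi$ at time $s$ and zero boundary values. Let $\gamma$ be the standard Gaussian measure on $\R$, let $G$ be an auxiliary variable with law $\gamma$, independent of $X$, and put
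$$\T F(y)=\int F\big(\sqrt\theta\,y+\sqrt{1-\theta}\,y'\big)\,\gamma(dy'),\qquad
\cE_\tau=\exp\left\{\Lambda\sqrt\tau\,G-\big(\Lambda+\tfrac12\Lambda^2\big)\tau\right\}.$$
The \emph{rearrangement} of a random variable $\xi$ is the non-decreasing function $F$ whose law under $\gamma$ is the law of $\xi$. We write $u_s=u(s,\cdot)$. Our main result is the following.

\begin{theorem}[Gaussian comparison]\label{T1}
Let $u$ be a non-negative solution of \eqref{eq} on $U$, let $z=(t,x)\in U$ and $0\le s<t$. With $\omega$ fixed, let $F$ be the rearrangement, under $\mathbf P_z\otimes\gamma$, of
$$\xi=\cE_{t-s}\,u_s(X_s)\,\one\{X_r\in B\text{ for all }r\in[s,t]\}.$$
Then almost surely, for all continuous, convex and non-increasing $\psi:[0,\infty)\to[0,\infty]$ that are finite on $(0,\infty)$,
\begin{equation}\label{comp}
\E\big[\psi(u(z))\,\big|\,\F_s\big]\le\int\psi(\T F)\,d\gamma .
\end{equation}
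If $\Lambda=0$, $B=\M$ and $u$ is bounded by a constant, then \eqref{comp} holds for every convex $\psi:\R\to\R$.
\end{theorem}

Equality holds for $\partial_tu=\frac12u_{xx}+\sqrt\theta\,u_x\dot w$ on the line with monotone data. So this one equation is extremal among all operators and all noises with a given $\theta$. For the same constant coefficient equation in $\R^d$ with general data, {\sc Theorem \ref{T1}} is Borell's noise stability theorem~\cite{B85}.

The first consequence answers the positivity question with no ellipticity at all. Throughout,
$$\kappa=(1-\theta)/\theta .$$

\begin{theorem}[Strict positivity]\label{T2}
In the setting of {\sc Theorem \ref{T1}}, let $0<\lambda<\kappa$ and $p=1-\theta(1+\lambda)$. Then
$$\E\big[u(z)^{-\lambda}\,\big|\,\F_s\big]\le e^{\lambda(\Lambda+\Lambda^2/2)(t-s)}\,\mu^z_s(u_s^p)^{-\lambda/p}.$$
In particular, $u(z)>0$ almost surely on the event that the deterministic solution $\mu^z_s(u_s)$ is positive.
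\end{theorem}

To control all points at once we assume that the deterministic equation has a Harnack inequality. Call $h$ \emph{caloric} in a cylinder if $h(z)$ is the $\mathbf P_z$-expectation of a fixed bounded Borel function of the point at which $(s,X_s)$ leaves the cylinder.

(H) The space $\M$ is geodesic, and every $r$-separated subset of a ball of radius $R\ge r$ has at most $C_D(R/r)^n$ points. For every $r\le1$ and every $h\ge0$ caloric in $(s,s+4r^2]\times B_{2r}(x)$,
$$\sup_{[s+r^2,s+2r^2]\times B_r(x)}h\le C_H\inf_{[s+3r^2,s+4r^2]\times B_r(x)}h .$$

This holds for uniformly elliptic operators in divergence form~\cite{Mo} and in non-divergence form~\cite{KS}, on complete manifolds with non-negative Ricci curvature~\cite{LY}, and for sub-Laplacians on Carnot groups~\cite{VSC}.

\begin{theorem}[Probabilistic Harnack inequality]\label{T3}
Assume {\rm(H)} and let $u$ be a solution of \eqref{eq} on $U$.
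\begin{enumerate}
\item[(i)] The field $u$ has a modification that is locally H\"older continuous on $(0,T]\times B$, with an exponent depending only on $\theta,n,C_D$ and $C_H$.
\item[(ii)] Suppose that $u\ge0$ and $B$ is connected. Let $P,Q\subset(0,T]\times B$ be compact, with $P$ strictly later than $Q$. Then for every $0<\lambda<\kappa$ the continuous modification satisfies
\begin{equation}\label{harnack}
\E\left(\frac{\sup_Qu}{\inf_Pu}\right)^\lambda\le C,
\end{equation}
where $0/0=1$. The constant does not depend on $u,f,g$, and depends on $L$ only through $C_H$.
\end{enumerate}
For $L=\frac12\Delta$, any bounded $B\subset\R^d$ and any non-empty such $P,Q$, there is a solution for which the left side of \eqref{harnack} is infinite for all $\lambda>\kappa$.
\end{theorem}

Applying \eqref{harnack} to countably many pairs $P,Q$ gives the strong maximum principle: almost surely, if $u$ is positive at one point of $(0,T]\times B$, then it is positive on all of $B$ at all later times. A hypothesis like (H) is necessary, since for $f=g=0$ the bound \eqref{harnack} is the deterministic Harnack inequality. Part (i) settles the interior form of the two problems from \cite{ASV} quoted above when $\mA$ is non-random. We stress that $L$ is non-random in this paper, whereas \cite{W,DG,ASV} allow a random $\mA$. We do not decide the endpoint $\lambda=\kappa$.

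Our method uses neither a Sobolev nor a Poincar\'e inequality. We follow the distribution function of $u_r$ under $\mu^z_r$, as one does in Talenti's symmetrization~\cite{Ta}, and show that it obeys a one-dimensional stochastic differential inequality in the level variable. We then insert it in the function $J$ that Mossel and Neeman~\cite{MN} used to prove Borell's theorem. Proofs of Gaussian inequalities by stochastic calculus go back to Neveu~\cite{Nev}, and to Eldan~\cite{El} for noise stability. For a linear equation with non-random coefficients and pure gradient noise, the appearance of $\T$ can be understood from the Wiener chaos expansion (see Le Jan and Raimond~\cite{LJR}), because multiplying the noise by $\sqrt\theta$ multiplies the $k$-th chaos by $\theta^{k/2}$. No such structure is available for a general $g$. The passage to {\sc Theorem \ref{T3}} borrows De Giorgi's truncations and the two-event estimates of \cite{HWW,W,DG}.

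In {\sc Section 2} we outline the argument, state three propositions and deduce the theorems from them. The propositions are proved in {\sc Sections 3, 4} and {\sc 5}. In {\sc Section 6} we check that the usual solutions satisfy our definition and give the extremal examples.

\section{Outlines of the proof}

Moser's proof~\cite{Mo} of the deterministic inequality has two ingredients. The Sobolev inequality raises the integrability of a sub-solution, and iterating it gives a local bound. The John--Nirenberg lemma then connects negative powers of the solution with positive ones. {\sc Theorem \ref{T1}} lets us replace these by two inequalities for $\T$, due to Nelson~\cite{Nel} and Borell~\cite{B82}. For $H\ge0$ and $\norm H_p=(\int H^pd\gamma)^{1/p}$, they read
\begin{align}
\norm{\T H}_q&\le\norm H_p\qquad\text{if }1<p<q\text{ and }\theta(q-1)\le p-1,\label{nelson}\\
\norm{\T H}_q&\ge\norm H_p\qquad\text{if }q<p<1\text{ and }\theta(1-q)\le1-p.\label{borell}
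\end{align}
The argument has four steps.
\begin{enumerate}
\item We prove \eqref{comp} for super-solutions.
\item By \eqref{borell}, a positive power at an earlier time controls a negative power at a later point.
\item By \eqref{nelson} and a De Giorgi iteration, control in measure becomes control at every point, outside an event of very small probability.
\item We apply the third step to $u$ near $P$, and to $u$ divided by its running maximum near $Q$. The second step links the two estimates.
\end{enumerate}

We first say what a solution is. If $\phi(r,y)$ is smooth and primes denote derivatives in $y$, It\^o's formula and the chain rule formally give
\begin{equation}\label{ito}
d\phi(r,u)=\big(L\phi(r,u)+\mathcal D\phi\big)dr+\phi'g_i\,dw^i_r,\qquad
\mathcal D\phi=\partial_r\phi+\phi'f-\phi''\big(\Gamma-\tfrac12|g|^2\big).
\end{equation}
We test this against the kernel $\mu^{z,D}_r$, defined as $\mu^z_r$ with an open set $D\subset B$ in place of $B$. The term with $L$ cancels, except for a boundary flux which is non-negative if $\phi\ge0$.

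\begin{defn}\label{def}
Let $u,f,g$ and $\Gamma\ge0$ be progressively measurable fields on $U$ satisfying \eqref{struct}. Assume that $\int_0^s\mu^z_r(\Gamma_r)\,dr<\infty$ a.s.\ whenever $z=(t,x)\in U$ and $s<t$. Assume also that there are stopping times $\sigma_K$ with $\PP\{\sigma_K=\infty\}\to1$ as $K\to\infty$, and $|u_t|\le K$ for $t<\sigma_K$. We call $u$ a solution if the following hold.
\begin{enumerate}
\item[(a)] For every open $D\subset B$, every $z=(t,x)\in(0,T]\times D$ and every smooth $\phi\ge0$, the process
$$Z_s=\mu^{z,D}_s(\phi(s,u_s))-\int_0^s\mu^{z,D}_r(\mathcal D\phi)\,dr-\int_0^s\mu^{z,D}_r(\phi'g_i)\,dw^i_r$$
is almost surely non-decreasing on $[0,t)$.
\item[(b)] For every $z=(t,x)\in(0,T]\times B$, $\mu^z_s(u_s)\to u(z)$ in probability as $s\uparrow t$.
\end{enumerate}
We call $u$ a super-solution if $u\ge0$, {\rm(a)} holds for all $\phi$ with $\phi'\ge0$, and $(\mu^z_s(u_s)-u(z))^+\to0$ in probability in place of {\rm(b)}.
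\end{defn}

The definition applies in the same way on any other compact time interval, and it is inherited by sub-cylinders. Condition (b) only selects a representative, and it is automatic for continuous $u$. We can add a positive constant to a non-negative solution or super-solution. After time $s$ we can also divide it by an $\F_s$-measurable variable with values in $2^\Z$. Two more operations will be needed.

\begin{lem}\label{ops}
Let $u$ be a solution.
\begin{enumerate}
\item[(i)] Let $u$ be continuous and $0\le u_t\le M_t$, where $M$ is a progressively measurable non-decreasing process with values in $2^\Z$. Then $2-u/M$ is a super-solution.
\item[(ii)] Let $|u_t|\le1$ for $t$ less than a stopping time $\sigma$. Put $v^\pm_t=2\mp u_t$ for $t<\sigma$ and $v^\pm_t=3$ for $t\ge\sigma$. Then $v^+$ and $v^-$ are super-solutions.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take the data $-f/M$, $-g/M$, $\Gamma/M^2$. They satisfy \eqref{struct} for $v=2-u/M$ because $u/M\le v$. Each path of $M$ takes finitely many values. While $M=2^j$, condition (a) for $v$ is condition (a) for $u$ with the function $\phi(r,2-2^{-j}y)$. A jump of $M$ can only increase $\phi(r,v)$ when $\phi'\ge0$. The last condition holds because $M$ is non-decreasing.

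(ii) Before $\sigma$ we argue in the same way, and from $\sigma$ on we take zero data. Since $\mu^{z,D}_r(1)$ is non-decreasing in $r$ and $v^\pm\le3$, the process $Z$ does not decrease at or after $\sigma$. On $\{t\ge\sigma\}$ the last condition follows from $v^\pm\le3$.
\end{proof}

The first step is carried out in {\sc Section 3}.

\begin{prop}\label{P1}
Let $v$ be a super-solution, and define $F$ from $v_s$ as in {\sc Theorem \ref{T1}}. Then for every $\ell>0$, almost surely
$$\E\big[(\ell-v(z))^+\,\big|\,\F_s\big]\le\int(\ell-\T F)^+d\gamma .$$
\end{prop}

\begin{proof}[Proof of {\sc Theorems \ref{T1}} and {\sc\ref{T2}}]
Use a regular conditional law of $v(z)$. By continuity in $\ell$, {\sc Proposition \ref{P1}} holds almost surely for all $\ell$ at once. Every $\psi$ in {\sc Theorem \ref{T1}} has the form $\psi(y)=\psi(\infty)+\int(\ell-y)^+\psi''(d\ell)$. This proves \eqref{comp}, and proves it for all super-solutions. It also shows that $\psi$ may be chosen $\F_s$-measurably.

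If $\Lambda=0$, $B=\M$ and $u\le K$, then $K-u$ is a non-negative solution too. Applying the proposition to $u$ and $K-u$ with $\ell=K$ gives $\E[u(z)|\F_s]=\int\T F\,d\gamma$. Hence linear functions may be added to $\psi$, which gives all convex $\psi$.

For {\sc Theorem \ref{T2}}, take $\psi(y)=y^{-\lambda}$ and use \eqref{borell} with $q=-\lambda$. The right side of \eqref{comp} is then at most $\norm F_p^{-\lambda}$. By Jensen's inequality, $\norm F_p\ge e^{-(\Lambda+\Lambda^2/2)(t-s)}\mu^z_s(u_s^p)^{1/p}$.
\end{proof}

By monotone convergence, both theorems remain true if $u$ is only known to be a solution on $[0,T]\times B_j$ for open sets $B_j$ increasing to $B$. This covers the Cauchy problem.

For the rest of this section, and in {\sc Sections 4} and {\sc 5}, we assume (H). It is used only through the following standard facts.

\begin{lem}\label{kernel}
\begin{enumerate}
\item[(K1)] For $r\le1$, $\ \mathbf P_{(t,x)}\{\sup_{t-r^2\le s\le t}d(X_s,x)\ge R\}\le Ce^{-cR/r}$.
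\item[(K2)] Let $r\le1$, $d(x,x')\le r$ and $B_{4r}(x)\subset B$. If $t-s$ and $t'-t$ lie in $[r^2/4,2r^2]$, then $\mu_s^{(t,x)}\le C\mu_s^{(t',x')}$.
\item[(K3)] Let $B$ be connected, $K\subset B$ compact and $\delta>0$. There is $C'$ such that $\mu_s^{(t,x)}\le C'(t-s)^{-N_0}\mu_s^{(t',x')}$ whenever $x,x'\in K$, $0\le s<t$ and $t+\delta\le t'\le T$.
\end{enumerate}
Here $c,C,N_0$ depend only on $C_H$.
\end{lem}

\begin{proof}
Let $h(z)$ be the probability that the exit time from $(t-4r^2,t]\times B_{2r}(x)$ is less than $t-r^2$. This function is caloric and equals $1$ at $(t-2r^2,x)$, so $h(t,x)\ge1/C_H$. To travel a distance $R$ in time $r^2$, the process must make $\lfloor R/2r\rfloor$ successive displacements of size $2r$, each within time $r^2$. By the strong Markov property this has probability at most $(1-1/C_H)^{\lfloor R/2r\rfloor}$, which proves (K1).

The function $z\mapsto\mu^z_s(A)$ is caloric in $(s,\infty)\times B$. Applying (H) a bounded number of times along a geodesic from $x$ to $x'$ gives (K2). For (K3), use (K2) with $x'=x$ to double $t-s$ repeatedly, until it is comparable to a small constant depending on $K,B,\delta$. Then reach $(t',x')$ by a Harnack chain of bounded length.
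\end{proof}

We write $V_r=V_r(t_0,x_0)=[t_0-r^2,t_0]\times B_r(x_0)$. A field $v$ is \emph{upper semi-continuous from the past} if $\limsup v(t',x')\le v(t,x)$ as $(t',x')\to(t,x)$ with $t'\le t$. The super-solution in {\sc Lemma \ref{ops}}(i) has this property. The third step is the next proposition, proved in {\sc Section 4}.

\begin{prop}\label{P2}
Let $0<\ell'<\ell$. There are $b=b(\theta,n)$ and $m_0=m_0(\theta,n,C_D,C_H,\Lambda,\ell'/\ell)$ with the following property. For every cylinder $V_r$ with $r\le1$ and every integer $m\ge m_0$ there is a non-random set $\G_m$ of at most $2^{bm}$ pairs $(s,z)$, $z=(t,y)$, with
$$(s,y)\in V_{2r},\qquad 16^{-m}r^2\le t-s\le r^2,$$
such that every super-solution $v$ on $V_{2r}$ which is upper semi-continuous from the past satisfies
$$\PP\Big\{\inf_{V_r}v<\ell',\ \ \max_{(s,z)\in\G_m}\mu^z_s\{v_s<\ell\}\le2^{-bm}\Big\}\le2^{-m^2/2}.$$
Here the kernels are killed on leaving $B_{2r}(x_0)$.
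\end{prop}

Continuity comes from the following estimate. Its proof, in {\sc Section 5}, does not use {\sc Proposition \ref{P2}}.

\begin{prop}\label{P3}
For every $N\ge1$ there is $p=p(N,\theta,n,C_D,C_H)$ with the following property. For every compact $Q\subset(0,T]\times B$ there is $C$ such that every solution with $|u|\le1$ before a stopping time $\sigma$ satisfies
$$\E\big[|u(t,x)-u(t',x')|^p;\ t\vee t'<\sigma\big]\le C\big(d(x,x')+|t-t'|^{1/2}\big)^N,\qquad(t,x),(t',x')\in Q .$$
\end{prop}

\begin{proof}[Proof of {\sc Theorem \ref{T3}}]
A compact set is covered by $O(r^{-n-2})$ parabolic balls of radius $r$. So {\sc Proposition \ref{P3}} with $N=2n+5$, applied to $u/K$, and Kolmogorov's criterion show that $u\one_{\{\sigma_K=\infty\}}$ has a locally H\"older modification of any parabolic exponent below $1/p$. Letting $K\to\infty$ proves (i). The modification is again a solution at positive times. Indeed, its process $Z$ agrees with the old one almost surely at each fixed time, by Fubini's theorem, and is left-continuous.

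We turn to (ii). By Fatou's lemma we may add a positive constant to $u$, so we assume that $u$ is continuous and positive. Fix $\lambda<\lambda_1<\lambda_2<\kappa$ and let $p=1-\theta(1+\lambda_2)$. Let $t_Q$ be the last time in $Q$. Cover $P$ by finitely many cylinders $V_r$ whose doubles $V_{2r}$ lie in a compact set $P'\subset[t_Q+2\delta,T]\times B$, for some $\delta>0$.

\medskip\noindent{\bf The infimum.} Let $s\le t_Q$, and let $Y>0$ be $\F_s$-measurable with $Y^p\le\mu^{z}_s(u_s^p)$ for all $z\in P'$. We claim that
\begin{equation}\label{weakH}
\E\big(Y/\inf\nolimits_Pu\big)^{\lambda_1}\le C .
\end{equation}
We may round $Y$ down to a power of $2$. {\sc Theorem \ref{T2}} gives $\PP\{u(z)<\epsilon Y\}\le C\epsilon^{\lambda_2}$ for $z\in P'$. On each cylinder of the cover, apply {\sc Proposition \ref{P2}} to $v=2^iu/Y$ with $\ell'=1$ and $\ell=2$. By Markov's inequality and a union bound over $\G_m$,
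$$\PP\Big\{\inf_{V_r}u<2^{-i}Y\Big\}\le2^{-m^2/2}+C\,2^{2bm}\,2^{-i\lambda_2}.$$
With $m=m_0+\lceil\sqrt{2\lambda_2i}\,\rceil$ the right side is at most $C2^{-i\lambda_2+C\sqrt i}$. This proves \eqref{weakH}.

\medskip\noindent{\bf The supremum on one cylinder.} Let $\eta\in(0,1)$, let $r\le1$, and let $V_{2r}$ have its closure in $(0,T]\times B$. We claim that for $m\ge m_0(\eta)$, with probability at least $1-2^{-m^2/2}$,
\begin{equation}\label{locmax}
\sup_{V_r}u\le\max\Big\{\eta\sup_{V_{2r}}u,\ \ 4\cdot2^{bm/p}\max_{(s,z)\in\G_m}\mu^z_s(u_s^p)^{1/p}\Big\}.
\end{equation}
Let $\eta M^0_t$ be the right side of \eqref{locmax} with the supremum and the inner maximum restricted to times $s\le t$. Let $M_t$ be the least power of $2$ that is at least $M^0_t$. By {\sc Lemma \ref{ops}}, $v=2-u/M$ is a super-solution on $V_{2r}$. By Chebyshev's inequality, $\mu^z_s\{v_s<2-\eta/4\}\le2^{-bm}$ for all $(s,z)\in\G_m$ and all $\omega$. So {\sc Proposition \ref{P2}} gives $v\ge2-\eta/2$ on $V_r$ with the stated probability. This means $u\le\eta M/2\le\eta M^0$ on $V_r$, which is \eqref{locmax}.

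\medskip\noindent{\bf Conclusion.} Cover $Q$ by finitely many cylinders $V_{R/2}(t_1,x_1)$ with $t_1\le t_Q$ and $R^2\le\min(\delta,1)$, such that $W=[t_1-R^2,t_1]\times\{d(\cdot,x_1)\le R\}$ lies in $(0,T]\times B$. Fix one of them and set
$$\varrho(t,x)=\min\big\{R-d(x,x_1),\ (t-t_1+R^2)^{1/2}\big\},\qquad S=\max_W\varrho^Nu,\qquad\eta=4^{-N}/2,$$
with $N$ to be chosen. As $\varrho\ge R/2$ on $V_{R/2}$, it suffices to bound $\E(S/\inf_Pu)^\lambda$.

For $j\ge0$, cover $\{2^{-j-1}R<\varrho\le2^{-j}R\}$ by at most $C2^{(n+2)j}$ cylinders $V_r$, $r=2^{-j-4}R$, whose doubles lie in $W\cap\{\varrho\ge2^{-j-2}R\}$. Call them the cylinders of generation $j$. Let $\mathsf m$ be the least $m\ge m_0(\eta)$ such that, for every $j$, \eqref{locmax} holds with parameter $m+j$ on all cylinders of generation $j$. Then
\begin{equation}\label{mtail}
\PP\{\mathsf m>m\}\le C\sum_j2^{(n+2)j}2^{-(m+j)^2/2}\le C2^{-m^2/2}.
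\end{equation}

Let $S$ be attained at $z^*$, with $2^{-j-1}R<\varrho(z^*)\le2^{-j}R$, and take a cylinder $V_r$ of generation $j$ containing $z^*$. On $V_{2r}$ we have $u\le4^Nu(z^*)$. So the first entry on the right of \eqref{locmax} is at most $u(z^*)/2$. Hence on $\{\mathsf m=m\}$,
$$S\le4\cdot2^{-jN}2^{b(m+j)/p}\mu^z_s(u_s^p)^{1/p}$$
for one of the pairs $(s,z)\in\G_{m+j}$ of this cylinder. For each such pair, (K3) gives $\mu^z_s\le C64^{N_0(m+j)}\mu^{z'}_s$ for all $z'\in P'$. Thus \eqref{weakH} applies to $Y^p=C^{-1}64^{-N_0(m+j)}\mu^z_s(u_s^p)$. Summing over all generations, cylinders and pairs,
$$\E\big[(S/\inf\nolimits_Pu)^{\lambda_1};\ \mathsf m=m\big]\le C\sum_{j\ge0}2^{-jN\lambda_1}2^{b_1(m+j)},\qquad b_1=n+2+b+(b+6N_0)\lambda_1/p .$$
The number $b_1$ does not depend on $N$. We choose $N>b_1/\lambda_1$, and the right side is at most $C2^{b_1m}$. By H\"older's inequality and \eqref{mtail},
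$$\E(S/\inf\nolimits_Pu)^\lambda\le C\sum_m2^{b_1m\lambda/\lambda_1}\,\PP\{\mathsf m=m\}^{1-\lambda/\lambda_1}\le C .$$
This proves (ii). The last assertion of the theorem is proved in {\sc Section 6}.
\end{proof}

\section{Gaussian comparison for the super-solution}

In this section we prove {\sc Proposition \ref{P1}}. Let $\Phi$ be the standard normal distribution function. Let $G_1,G_2$ be jointly Gaussian standard variables with correlation $-\sqrt\theta$, and write $\mathsf P,\mathsf E$ for probability and expectation over auxiliary Gaussian variables. Following \cite{MN}, set
$$J(\alpha_1,\alpha_2)=\mathsf P\{G_1\le y_1,\ G_2\le y_2\},\qquad y_j=\Phi^{-1}(\alpha_j),\quad\alpha_j\in[0,1].$$
Subscripts on $J$ will denote derivatives. We have $J_1=\Phi\big((y_2+\sqrt\theta\,y_1)/\sqrt{1-\theta}\big)$. Hence $J_{12}>0$ and $J_{11}=\sqrt\theta\,J_{12}\,\Phi'(y_2)/\Phi'(y_1)$, and symmetrically for $J_{22}$. Therefore
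\begin{equation}\label{Jprop}
0\le J_1\le1,\qquad J_{11}>0,\quad J_{22}>0,\qquad J_{11}J_{22}=\theta J_{12}^2 .
\end{equation}
Convexity in $\alpha_2$ also gives $J(\alpha_1,\alpha_2)\le\alpha_1\alpha_2$. The function
$$\tilde J(\alpha_1,\alpha_2)=J\big(\delta+(1-2\delta)\alpha_1,\ \delta+(1-2\delta)\alpha_2\big)$$
is smooth on $[0,1]^2$, satisfies \eqref{Jprop}, and tends uniformly to $J$ as $\delta\downarrow0$.

We may assume $v\ge\epsilon>0$, by considering $v+\epsilon$ and letting $\epsilon\downarrow0$. We may also assume $\Lambda>0$. Indeed, \eqref{struct} persists when $\Lambda$ is increased, and $F$ depends continuously on $\Lambda$ in $L^1(\gamma)$. Fix $s<s'<t$ and write $\mu_r=\mu^z_r$.

For $a>0$ and $r\in[s,s']$ let
$$\phi_a(r,y)=\mathsf P\{y\,\cE_{t-r}>a\},\qquad k_a(r,y)=-\partial_a\phi_a(r,y)\ge0 .$$
The function $\phi_a$ is smooth and non-decreasing in $y$. It depends on $(y,a)$ only through $y/a$, and it solves the backward equation of a geometric Brownian motion. Thus
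\begin{equation}\label{phi}
y\phi_a'=ak_a,\qquad y^2\phi_a''=-\partial_a(a^2k_a),\qquad\partial_r\phi_a=\Lambda y\phi_a'-\tfrac12\Lambda^2y^2\phi_a''.
\end{equation}
Put $e=\Gamma+\frac12\Lambda^2v^2-\frac12|g|^2$. Assumption \eqref{struct} says that
\begin{equation}\label{e}
e\ge\tfrac\kappa2|g|^2 .
\end{equation}
With $\phi_a$ and $k_a$ evaluated at $(r,v_r)$, define
$$m_r(a)=\mu_r(\phi_a),\qquad\rho_r(a)=\mu_r(k_a),\qquad q_r(a)=\mu_r\Big(\frac{a^2}{v^2}k_a\,e\Big),\qquad h_r(a)=\mu_r\Big(\frac av\,k_a\,g\Big)\in\ell^2 .$$
Then $\partial_am=-\rho$ and $m_s(a)=\gamma\{F>a\}$. The functions $ak_a$ and $\partial_a(a^2k_a)$ are bounded for $r\le s'$, and $v\ge\epsilon$. So
\begin{equation}\label{qbd}
0\le q_r(a)\le Ca\,\mu_r(e),\qquad|\partial_aq_r(a)|+|h_r(a)|^2\le C\mu_r(e).
\end{equation}

\begin{lem}\label{level}
For each $a>0$, the process $m_r(a)-\int_s^r\partial_aq_\tau(a)\,d\tau-\int_s^rh_\tau(a)\cdot dw_\tau$ is almost surely non-decreasing on $[s,s']$. Moreover $\rho q\ge\frac\kappa2|h|^2$.
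\end{lem}

\begin{proof}
By \eqref{phi},
$$\mathcal D\phi_a=\phi_a'(f+\Lambda v)-\phi_a''e\ge v^{-2}e\,\partial_a(a^2k_a),\qquad\phi_a'g=av^{-1}k_ag .$$
The first claim now follows from {\sc Definition \ref{def}}(a). By the Cauchy--Schwarz inequality, $|h|^2\le\rho\,\mu_r(a^2v^{-2}k_a|g|^2)$. Together with \eqref{e} this gives the second.
\end{proof}

The operator $L$ and the space $\M$ play no further role in this section.

\begin{proof}[Proof of {\sc Proposition \ref{P1}}]
Let $A=\{v(z)<\ell\}$ and let $N_r=\PP\{A|\F_r\}$, taken right-continuous. By the Kunita--Watanabe decomposition, $d\langle N,w^i\rangle=\beta_i\,dr$ for a process $\beta$ with $|\beta|^2dr\le d\langle N^c\rangle$. Let $\tau$ be the smaller of $s'$ and the first time $r$ at which $\int_s^r\mu_{r'}(e)\,dr'$ reaches an integer $j$.

Fix $a$ and apply It\^o's formula to $\tilde J(m_{r\wedge\tau}(a),N_{r\wedge\tau})$. For this we replace $m_{r\wedge\tau}(a)$ by its right-continuous version, which can only increase its initial value and keeps its final value. The non-decreasing process of {\sc Lemma \ref{level}} makes a non-negative contribution, since $\tilde J_1\ge0$. So do the jump corrections of $N$ and the measure $d\langle N^c\rangle-|\beta|^2dr$, since $\tilde J_{22}\ge0$. By \eqref{qbd} the stochastic integrals are martingales. Hence
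\begin{equation}\label{sub}
\E\big[\tilde J(m_\tau(a),N_\tau)\,\big|\,\F_s\big]\ge\tilde J(m_s(a),N_s)+\E\Big[\int_s^\tau\Delta_r(a)\,dr\,\Big|\,\F_s\Big],
\end{equation}
where
$$\Delta=\tilde J_1\,\partial_aq+\tfrac12\tilde J_{11}|h|^2+\tilde J_{12}\,h\cdot\beta+\tfrac12\tilde J_{22}|\beta|^2 .$$

We integrate over $a\in[a_0,R]$. Integration by parts, \eqref{Jprop} and {\sc Lemma \ref{level}} give
$$\int_{a_0}^R\tilde J_1\,\partial_aq\,da=\big[\tilde J_1q\big]_{a_0}^R+\int_{a_0}^R\tilde J_{11}\,\rho q\,da\ge-q(a_0)+\frac\kappa2\int_{a_0}^R\tilde J_{11}|h|^2da .$$
Since $1+\kappa=1/\theta$, it follows that
$$\int_{a_0}^R\Delta\,da\ge-q(a_0)+\frac12\int_{a_0}^R\Big(\theta^{-1}\tilde J_{11}|h|^2+2\tilde J_{12}\,h\cdot\beta+\tilde J_{22}|\beta|^2\Big)da\ge-q(a_0).$$
The last integrand is a perfect square by \eqref{Jprop}. Now integrate \eqref{sub} in $a$ and let $a_0\downarrow0$, using \eqref{qbd}. Then let $j\to\infty$ and $\delta\downarrow0$. We obtain
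$$\int_0^RJ(m_s(a),N_s)\,da\le\E\Big[\int_0^RJ(m_{s'}(a),N_{s'})\,da\,\Big|\,\F_s\Big]\le\E\Big[\one_A\min\{R,\mu_{s'}(v_{s'})\}\,\Big|\,\F_s\Big].$$
In the second inequality we used $J(\alpha_1,\alpha_2)\le\alpha_1\alpha_2$ and $\int_0^\infty m_{s'}(a)\,da=\mu_{s'}(v_{s'})\,\mathsf E\,\cE_{t-s'}\le\mu_{s'}(v_{s'})$. Let $s'\uparrow t$, using the last condition in the definition of a super-solution, and then let $R\to\infty$. This gives
\begin{equation}\label{copula}
\E[v(z)\one_A|\F_s]\ge\int_0^\infty J\big(\gamma\{F>a\},N_s\big)\,da .
\end{equation}

Because $F$ is non-decreasing, the events $\{F(-G_1)>a\}$ and $\{G_1\le\Phi^{-1}(\gamma\{F>a\})\}$ agree up to a null set. Also $\mathsf E[F(-G_1)|G_2]=\T F(G_2)$. So the right side of \eqref{copula} equals $\mathsf E[\T F(G_2);\,G_2\le\Phi^{-1}(N_s)]$. Finally,
$$\E[(\ell-v(z))^+|\F_s]=\ell N_s-\E[v(z)\one_A|\F_s]\le\mathsf E\big[\ell-\T F(G_2);\ G_2\le\Phi^{-1}(N_s)\big]\le\int(\ell-\T F)^+d\gamma.\qedhere$$
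\end{proof}

\section{Local properties of the super-solution}

In this section we prove {\sc Proposition \ref{P2}}. All kernels are killed on leaving $B_{2r}(x_0)$. The superlinear gain that drives De Giorgi's iteration comes from the next lemma. Put $\chi=2/(1+\theta)>1$.

\begin{lem}\label{gain}
Let $v$ be a super-solution, $z=(t,x)$, $s<t$, $0<l'<l$ and $\bar l=(l+l')/2$. Then
$$\PP\{v(z)<l'\,|\,\F_s\}\le\Big(\frac{2l}{l-l'}\Big)^2\Big(\mu^z_s\{v_s<l\}+1-\mu^z_s(1)+\mathsf P\{\cE_{t-s}<\bar l/l\}\Big)^\chi .$$
\end{lem}

\begin{proof}
We have $(\bar l-\T F)^+\le l\,\T\one_{\{F<\bar l\}}$. By \eqref{comp}, and \eqref{nelson} with $q=2$ and $p=1+\theta$,
$$\E\big[((\bar l-v(z))^+)^2\,\big|\,\F_s\big]\le l^2\,\gamma\{F<\bar l\}^\chi .$$
If $\xi<\bar l$, then $X$ was killed, or $v_s(X_s)<l$, or $\cE_{t-s}<\bar l/l$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of {\sc Proposition \ref{P2}}]
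The number $m_0$ is increased finitely many times below. For $k\ge m\ge m_0$ set
$$r_k=2^{-k}r,\qquad B^k=B_{(1+1/k)r}(x_0),\qquad\mathbb T_k=r_k^2\Z\cap[t_0-(1+1/k)r^2,t_0],\qquad\ell_k=\ell'+\frac{\ell-\ell'}k .$$
Let $\mathcal N_k$ be a maximal $r_k$-separated subset of $B^k$. It has at most $C2^{nk}$ points. For $s\in\mathbb T_k$ define
$$\nu_{k,s}=\sum_{y\in\mathcal N_k}\mu_s^{(s+3r_k^2,y)},\qquad A_k(s)=\nu_{k,s}\{v_s<\ell_k\}.$$
The variable $A_k(s)$ is $\F_s$-measurable and at most $C2^{nk}$. By (K2),
\begin{equation}\label{dom}
\mu_s^{(t,x)}\le C\nu_{k,s}\qquad\text{if }x\in B^k\text{ and }r_k^2\le t-s<2r_k^2 .
\end{equation}

Let $\beta=(n+2)/(\chi-1)$ and $b=2n+2\beta+5$. Call $(k,s)$ \emph{good} if $A_k(s)\le2^{-\beta k}$. Let $\G_m$ consist of the pairs $(s,(s+3r_k^2,y))$ with $m\le k<2m$, $s\in\mathbb T_k$ and $y\in\mathcal N_k$. This set has the stated size and position. If the maximum in the proposition is at most $2^{-bm}$, then every $(k,s)$ with $m\le k<2m$ is good.

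If every $(k,s)$ with $k\ge m$ is good, then $v\ge\ell'$ on $V_r$. To see this, suppose $v(z)<\ell'$ at some $z=(t,x)\in V_r$. By semi-continuity and the continuity of $X$, $\mu^z_s\{v_s<\ell'\}\to1$ as $s\uparrow t$. But \eqref{dom} shows that this quantity tends to $0$ along suitable $s\in\mathbb T_k$. It therefore suffices to bound the probability that a bad pair exists and that the least $k\ge m$ with a bad pair is at least $2m$.

Each $s'\in\mathbb T_{k+1}$ has a unique \emph{parent} $s\in\mathbb T_k$ with $r_k^2\le s'-s<2r_k^2$. Apply {\sc Lemma \ref{gain}} at $z=(s',y)$, $y\in B^k$, with $l=\ell_k$ and $l'=\ell_{k+1}$. The prefactor is at most $Ck^4$. The first term in the bracket is at most $CA_k(s)$ by \eqref{dom}. The other two are at most $C\exp(-c2^k/k^2)$, by (K1) and the Gaussian tail bound. By (K1) again, $\nu_{k+1,s'}$ gives mass at most $C2^{nk}\exp(-c2^k/k^2)$ to the complement of $B^k$. Integrating in $y$ against $\nu_{k+1,s'}$, we get
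$$\E[A_{k+1}(s')|\F_s]\le Ck^42^{nk}A_k(s)^\chi+2^{-k^3}.$$
By the choice of $\beta$, the right side is at most $2^{-k}A_k(s)+2^{-k^3}$ when $(k,s)$ is good.

Let $\Omega_k(s)$ be the event that all ancestors of $(k,s)$ in generations $m,\dots,k-1$ are good. Let $e_k=\max_s\E[A_k(s);\Omega_k(s)]$. Since $\Omega_{k+1}(s')\in\F_s$, the last estimate gives
$$e_{k+1}\le2^{-k}e_k+2^{-k^3},\qquad e_m\le C2^{nm}.$$
Hence $2^{k(k-1)/2}e_k\le C2^{nm+m(m-1)/2}+1$, and so $e_k\le2^{-k^2/4}$ for $k\ge2m$. By Markov's inequality, the probability in question is at most
$$\sum_{k\ge2m}\#\mathbb T_k\cdot2^{\beta k}e_k\le C\sum_{k\ge2m}2^{(2+\beta)k-k^2/4}\le2^{-m^2/2}.\qedhere$$
\end{proof}

\section{From comparison to continuity}

In this section we prove {\sc Proposition \ref{P3}}. The oscillation of $u$ over a cylinder is not known until the cylinder ends, so it is ill suited to iteration. We iterate instead a weighted $L^p$ oscillation on single time slices, which is adapted. The exponent $p$ will be large. Constants written $C_*$ may depend on $p,\Lambda,U$ and the compact sets involved, besides the constants in (H).

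\begin{lem}\label{onestep}
Let $z=(t,x)$ with $x$ in a compact subset of $B$, and let $0<t-s\le1$. Let $c\in[-1,1]$ and $h\ge0$ be $\F_s$-measurable. Let $H^\pm$ be the rearrangement under $\mathbf P_z$ of $(\pm(u_s(X_s)-c))^+$, taken to be $0$ if $X$ is killed. Then on $\{s<\sigma\}$,
$$\E\Big[\big((\pm(u(z)-c)-h)^+\big)^p\one_{\{t<\sigma\}}\,\Big|\,\F_s\Big]^{1/p}\le\norm{(\T H^\pm-h)^+}_p+C_*\sqrt{t-s}.$$
\end{lem}

\begin{proof}
By symmetry we take the plus sign. Let $v=v^+$ be as in {\sc Lemma \ref{ops}}(ii). Then $(u(z)-c-h)^+\one_{\{t<\sigma\}}=(2-c-h-v(z))^+$. By \eqref{comp} for $v$, the left side is at most $\norm{(2-c-h-\T F)^+}_p$. Let $\xi_0$ be $v_s(X_s)$ if $X$ survives and $3$ otherwise, and let $F_0$ be its rearrangement. Monotone rearrangement contracts $L^p$ distances, so by (K1)
$$\norm{F-F_0}_p\le3\big(\mathsf E|\cE_{t-s}-1|^p\big)^{1/p}+3\big(1-\mu^z_s(1)\big)^{1/p}\le C_*\sqrt{t-s}.$$
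Finally, $2-c-\T F_0\le\T(2-c-F_0)^+$, and $(2-c-F_0)^+$ is the reflection $y\mapsto H^+(-y)$.
\end{proof}

\begin{lem}\label{gauss}
Let $\zeta,c_0,a>0$. For all sufficiently large $p$, depending only on these numbers and $\theta$, every $H\ge0$ with $\norm H_p\le O$ satisfies:
\begin{enumerate}
\item[(i)] $\norm{\T H}_p^p\le\zeta O^p$, provided that $\gamma\{H=0\}\ge c_0$;
\item[(ii)] $\norm{(\T H-aO/p)^+}_p^p\le(e^{-a/2}+\zeta)O^p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p\ge2$ and $q=1+(p-1)/\theta$. Then $\norm{\T H}_q\le O$ by \eqref{nelson}, and $1-p/q\ge(1-\theta)/2$.

(i) Let $S=\{H=0\}$ and $S_\delta=\{\T\one_S<\delta\}$. By \eqref{borell} with a negative exponent on the left and a positive one on the right, $\gamma(S_\delta)\to0$ as $\delta\downarrow0$, uniformly over $S$ with $\gamma(S)\ge c_0$. H\"older's inequality gives $(\T H)^p\le\T(H^p)(1-\T\one_S)^{p-1}$. Use this off $S_\delta$ and the $L^q$ bound on $S_\delta$ to get
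$$\norm{\T H}_p^p\le\big[(1-\delta)^{p-1}+\gamma(S_\delta)^{(1-\theta)/2}\big]O^p .$$
Choose $\delta$ small and then $p$ large.

(ii) Where $\T H\le2O$ we have $(\T H-aO/p)^+\le(1-\frac a{2p})\T H$. The integral of $(\T H)^p$ over $\{\T H>2O\}$ is at most $2^{p-q}O^p$, and $q-p\to\infty$ as $p\to\infty$.
\end{proof}

\begin{proof}[Proof of {\sc Proposition \ref{P3}}]
Fix $z=(t,x)\in Q$ and let $M=n+3N+7$. For $\eta\in(0,\frac12]$, to be chosen, set
$$r_k=\eta^k,\qquad s_k=t-r_k^2,\qquad B^k=B_{\sqrt{r_k}}(x),\qquad\lambda_k=\mu_{s_k}^{(s_k+r_k^2/2,\,x)}.$$
We consider $k\ge k_0$, with $k_0$ so large that $s_k>0$, $\lambda_k(1)\ge\frac12$, and the balls $B_{10\sqrt{r_k}}(x)$ lie in a compact subset of $B$. This can be done uniformly in $z\in Q$. Let $\mathcal N_k$ be a maximal $r_k$-separated subset of $B^k$ containing $x$, and define
$$\nu_k=\sum_{y\in\mathcal N_k}\big(1+d(x,y)/r_k\big)^{-M}\mu_{s_k}^{(s_k+2r_k^2,\,y)},\qquad\pi_y=\mu_{s_k}^{(s_{k+1},y)}.$$

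\medskip\noindent{\bf Kernel estimates.} By (K2) there is $C_1\ge1$, depending only on the constants in (H), such that
\begin{equation}\label{near}
\nu_k(1)\le C_1,\qquad C_1^{-1}\lambda_k\le\pi_y\le C_1\nu_k\quad\text{for }y\in B_{r_k}(x).
\end{equation}
We claim that, with $C_2$ depending in addition on $M$ but not on $\eta$,
\begin{equation}\label{far}
\int_{B^k\setminus B_{r_k}(x)}\pi_y\,\nu_{k+1}(dy)\le C_2\eta^{M-n}\nu_k,\qquad\nu_{k+1}(\M\setminus B^k)\le C_*r_k^p .
\end{equation}
The second bound follows from (K1). For the first, take $y_0\in\mathcal N_k$. The set $S=B_{r_k}(y_0)\setminus B_{r_k}(x)$ is at distance at least $R=(r_k+d(x,y_0))/3$ from $x$. By (K1), the points of $\mathcal N_{k+1}$ within $R/2$ of $x$ contribute at most $Ce^{-cR/r_{k+1}}$ to $\nu_{k+1}(S)$. The other points have weight at most $(2r_{k+1}/R)^M$, and by (K1) their kernels give $B_{r_k}(y_0)$ a total mass of at most $C\eta^{-n}$. Hence
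$$\nu_{k+1}(S)\le C(M)\,\eta^{M-n}\big(1+d(x,y_0)/r_k\big)^{-M}.$$
For $y\in S$, (K2) gives $\pi_y\le C\mu_{s_k}^{(s_k+2r_k^2,y_0)}$. Summing over $y_0$ proves \eqref{far}.

Fix $\eta$ with $C_2\eta\le1$ and $6C_1^2\eta\le1$. Put $\zeta=\eta^{3N+6}$, so that $C_2\eta^{M-n}\le\zeta$. Define $a$ by $e^{-a/2}=\zeta^{1/3}$. As $p\to\infty$, $((2\zeta)^{1/p}+a/p)^p$ tends to $2\zeta e^a=2\zeta^{1/3}$. We fix $p\ge N+1$ so large that {\sc Lemma \ref{gauss}} holds with $c_0=1/(4C_1)$ and
\begin{equation}\label{pchoice}
\big((2\zeta)^{1/p}+a/p\big)^p\le3\zeta^{1/3}.
\end{equation}

\medskip\noindent{\bf The iteration.} Starting from $c_{k_0}=0$, we construct $\F_{s_k}$-measurable centres $c_k\in[-1,1]$ and set
$$O_k=\nu_k\big(|u_{s_k}-c_k|^p\big)^{1/p}\,\one_{\{s_k<\sigma\}}.$$
If $s_k\ge\sigma$, take $c_{k+1}=c_k$; then $O_{k+1}=0$. Otherwise one of the sets $\{u_{s_k}\ge c_k\}$ and $\{u_{s_k}\le c_k\}$ has $\lambda_k$-measure at least $\frac14$. We treat the first case, the second being symmetric. Put
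$$O=C_1^{1/p}O_k,\qquad h=aO/p,\qquad c_{k+1}=\min(c_k+h,1).$$
Let $\norm\cdot$ denote the $L^p$ norm with respect to $\one_{\{s_{k+1}<\sigma\}}\PP(\,\cdot\,|\F_{s_k})\otimes\nu_{k+1}$. We apply {\sc Lemma \ref{onestep}} at the points $(s_{k+1},y)$, $y\in B^k$, with $s=s_k$ and $c=c_k$, and call the resulting functions $H^\pm_y$.

For $y\in B_{r_k}(x)$, \eqref{near} gives $\norm{H^\pm_y}_p\le O$ and $\gamma\{H^-_y=0\}\ge c_0$. There we use {\sc Lemma \ref{gauss}}(i) for $H^-_y$ and (ii) for $H^+_y$. For the other $y\in B^k$ we use $\norm{\T H^\pm_y}_p^p\le\pi_y(|u_{s_k}-c_k|^p)$ and the first bound in \eqref{far}. Outside $B^k$ we use $|u-c_k|\le2$ and the second. By Minkowski's inequality,
\begin{align*}
\norm{(u_{s_{k+1}}-c_k-h)^+}&\le(3C_1^2\zeta^{1/3})^{1/p}O_k+C_*r_k,\\
\norm{(c_k-u_{s_{k+1}})^+}&\le(2C_1^2\zeta)^{1/p}O_k+C_*r_k .
\end{align*}
We have $\norm h\le C_1^{2/p}aO_k/p$. So by the second line and \eqref{pchoice}, $\norm{(c_k+h-u_{s_{k+1}})^+}$ obeys the same bound as the first line. Before $\sigma$ we have $|u-c_{k+1}|\le|u-c_k-h|$. Since $6C_1^2\zeta^{1/3}\le\eta^{N+1}$, we conclude that
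$$\E[O_{k+1}^p|\F_{s_k}]^{1/p}\le\eta^{(N+1)/p}O_k+C_*r_k .$$
As $p\ge N+1$, iteration gives $\E O_k^p\le Cr_k^N$.

Finally, let $z'=(t',x')$ with $s_{k+1}\le t'\le t$ and $d(x,x')<r_k$. By (K2), $\mu^{z'}_{s_k}\le C\nu_k$. So {\sc Lemma \ref{onestep}} with $h=0$ gives $\E[|u(z')-c_k|^p;\,t'<\sigma]\le Cr_k^N$. This applies also to $z'=z$. Taking the largest admissible $k$ proves the proposition for nearby points with $t'\le t$. For distant points it is trivial.
\end{proof}

\section{Examples and sharpness}

We first check that {\sc Definition \ref{def}} contains the usual notions of solution.

\begin{prop}\label{verify}
Let $B$ have compact closure in an open set $B'$, and let $u,f,g$ be progressively measurable and satisfy \eqref{struct} on $[0,T]\times B'$, with $\Gamma=\mA\nabla u\cdot\nabla u$.
\begin{enumerate}
\item[(i)] Let $\M$ be a manifold, and let $X$ solve the martingale problem for $L=\mA^{jk}\partial_j\partial_k+b^j\partial_j$, with continuous coefficients and $\mA\ge0$. If $u,\nabla u,\nabla^2u,f,g$ are almost surely continuous and \eqref{eq} holds at each point of $B'$, then $u$ is a solution on $U$.
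\item[(ii)] Let $\M=\R^d$ and $L=\divg(\mA(t,x)\nabla)$, with $\mA$ bounded, measurable and uniformly elliptic. Let $u$ be a weak solution of \eqref{eq} whose paths are essentially bounded and lie in $C([0,T];L^2(B'))\cap L^2(0,T;H^1(B'))$. Then, after a change on a null set in each time slice, $u$ is a solution on $U$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\varphi_r=\phi(r,u_r)\ge0$ and $\mu_r=\mu^{z,D}_r$.

(i) Formula \eqref{ito} holds pointwise. For a non-negative $C^2$ function $\psi$ and $r<r'$, Dynkin's formula gives $\mu_{r'}(\psi)-\mu_r(\psi)\ge-\int_r^{r'}\mu_\tau(L_\tau\psi)\,d\tau$. Along a partition of $[s,s']$ write
$$\mu_{r'}(\varphi_{r'})-\mu_r(\varphi_r)=\mu_{r'}(\varphi_{r'}-\varphi_r)+(\mu_{r'}-\mu_r)(\varphi_r).$$
Use \eqref{ito} and the stochastic Fubini theorem for the first term, and Dynkin's inequality for the second. The map $r\mapsto\mu_r$ is weakly continuous off a countable set. So the terms with $L$ cancel as the mesh tends to zero, and $Z_{s'}\ge Z_s$ almost surely. Since $Z$ is left-continuous, (a) follows. The other requirements follow from continuity.

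(ii) Let $\sigma_K$ be the infimum of the times at which $\norm{u_t}_{L^\infty(B')}>K$. Formula \eqref{ito} holds in the weak sense, by mollifying in space as in \cite[Section 3]{DG}. The density $p_r$ of $\mu_r$ is the Dirichlet Green function~\cite{Ar}. For $r$ bounded away from $t$ it is bounded, lies in $C(L^2)\cap L^2(H^1_0(D))$, and satisfies $\langle\partial_rp,\psi\rangle=\int\mA\nabla\psi\cdot\nabla p$ for $\psi\in H^1_0(D)$. Now take $0\le\psi\in H^1(B')\cap L^\infty$. Test with $\beta'(p)\psi$, where $\beta$ is smooth and convex with $\beta(0)=\beta'(0)=0$, and let $\beta'\uparrow1$ on $(0,\infty)$. This gives
$$\frac d{dr}\int p_r\psi\ge\int\mA\nabla\psi\cdot\nabla p_r$$
in the sense of distributions. Denote mollification in time by a superscript $\delta$. Test \eqref{ito} with $p^\delta$, and use the mollified inequality with $\psi=\varphi_r$. We get
$$d\int p^\delta\varphi\ge\Big(\int p^\delta\,\mathcal D\phi+\int\nabla\varphi\cdot\big[(\mA^{\top}\nabla p)^\delta-\mA^{\top}\nabla p^\delta\big]\Big)dr+\Big(\int p^\delta\phi'g_i\Big)dw^i_r .$$
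The square bracket tends to $0$ in $L^2$ as $\delta\downarrow0$. Since $Z$ is continuous, this proves (a).

Apply (a) with $\phi(y)=y+K$ on $[-K,K]$. It shows that $\mu^z_s(u_s+K)+\Lambda Ks$, stopped at $\sigma_K$, is a bounded submartingale on $\{\sigma_K>0\}$. Hence $\mu^z_s(u_s)$ converges almost surely as $s\uparrow t$. For $t>0$ we redefine $u(z)=\limsup_j\mu^z_{t-1/j}(u_{t-1/j})$, which gives (b). Both $u$ and the propagator are strongly continuous in $L^2$, so this changes each $u_t$ only on a null set. We choose an everywhere bounded representative of $u_0$, and set $f=g=0$ on the null set where \eqref{struct} fails.
\end{proof}

For $\partial_tu=\divg(\mA\nabla u)+\sigma_i\cdot\nabla u\,\dot w^i$ with bounded measurable coefficients, the local boundedness assumed in (ii) is automatic at positive times by \cite[Theorem 2.1]{DG}. In case (i) with uniformly elliptic $\mA$ on $\R^d$ and $b=0$, the constant $C_H$ depends only on the dimension and the ellipticity~\cite{KS}. So {\sc Theorem \ref{T3}} gives \textit{a priori} estimates of Krylov--Safonov type, independent of the moduli of continuity of the coefficients.

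It remains to prove the two sharpness assertions. Take $L=\frac12\Delta$ on $\R^d$, $f=0$ and $g=\sqrt\theta\,\nabla u$, so that \eqref{struct} holds with $\Lambda=0$. For a smooth bounded datum $u_s$ with bounded derivatives, the solution is
\begin{equation}\label{explicit}
u(t,x)=\mathsf E\,u_s\Big(x+\sqrt{t-s}\,\big(\sqrt\theta\,Y+\sqrt{1-\theta}\,G\big)\Big),\qquad Y=\frac{w_t-w_s}{\sqrt{t-s}},
\end{equation}
where $G$ is now a standard Gaussian vector.

If $d=1$ and $u_s$ is non-decreasing, then $F(y)=u_s(x+\sqrt{t-s}\,y)$ and $u(t,x)=\T F(Y)$. So \eqref{comp} is an equality for every $\psi$.

Now let $B$ be bounded and choose a time $s$ strictly between $Q$ and $P$. Let $u=1$ near $\overline B$ up to time $s$. Continue it by \eqref{explicit}, with a compactly supported $u_s$ such that $0\le u_s\le1$ and $u_s=1$ near $\overline B$. By {\sc Proposition \ref{verify}}(i) this is a solution on $U$, and $\sup_Qu=1$. At any fixed $z\in P$,
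$$u(z)\le C\exp\Big\{-\frac{\big((\sqrt\theta\,|Y|-C)^+\big)^2}{2(1-\theta)}\Big\}.$$
Since $Y$ is standard Gaussian, $\E\,u(z)^{-\lambda}=\infty$ whenever $\lambda\theta/(1-\theta)>1$. This completes the proof of {\sc Theorem \ref{T3}}.

\end{document}
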